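\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pb}{\bar p}
\newcommand{\yy}{\langle y\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\textbf{The Sharp Weak Order of the Euler Scheme\\ for the Rough Heston Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
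We determine the weak convergence rate of the truncated Euler scheme for the rough Heston model with Hurst exponent $H\in(0,\frac12)$. The rate is the minimum of $(H+\frac12)^2$ and of an exponent $\gamma\in(2H,4H)$ which solves an explicit equation in Gamma functions. The two exponents cross once, at $H_*\approx0.136$. We prove matching upper and lower bounds for call prices, up to logarithmic factors when $H=H_*$, and show that the same exponent governs the total variation error of the terminal price. No Feller-type condition is needed. The main step is a two-sided estimate of the negative part of the discretized variance.
\end{abstract}

\noindent\textbf{Key words:} Rough Heston model, stochastic Volterra equations, Euler scheme, weak error, fractional Riccati equation.

\medskip
\noindent\textbf{MSC2020 subject classification:} 60H20 ; 65C05 ; 65C30 ; 91G60.

\section{Introduction}

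This paper is about the bias of the Euler scheme for the rough Heston model of El Euch and Rosenbaum \cite{ER},
\begin{equation}\label{eq:model}
dS_t=S_t\sqrt{V_t}\,dW_t,\qquad
V_t=V_0+\int_0^tK(t-s)\Big((\theta-\lambda V_s)\,ds+\nu\sqrt{V_s}\,dB_s\Big),\quad t\in[0,T].
\end{equation}
Here $W$ and $B$ are Brownian motions with correlation $\rho$, and $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha=H+\frac12\in(\frac12,1)$. Volatility data point to values of $H$ near $0.1$ (Gatheral, Jaisson and Rosenbaum \cite{GJR}), so it matters how the error depends on $H$.

For Volterra equations with Lipschitz coefficients, the Euler scheme was analysed by Zhang \cite{Zhang} and by Richard, Tan and Yang \cite{RTY}, who obtained the strong rate $H$. The latter authors also ran the scheme on \eqref{eq:model}, with $\sqrt{V^+}$ in place of $\sqrt V$, and left its error analysis open \cite[Section 3.3]{RTY}. In \cite{RTY2} they proved convergence in law by a compactness argument, which gives no rate.

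Weak rates are known when the volatility is a smooth function of a Gaussian Volterra process, see Gassiat \cite{Gassiat}, Bonesini, Jacquier and Pannier \cite{BJP}, and Alfonsi and Kebaier \cite{AK}. The typical exponents there are $H+\frac12$ and $(3H+\frac12)\wedge1$. For \eqref{eq:model}, Bayer and Breneis \cite{BB} bound the weak error caused by an approximation of the kernel, and Abi Jaber and Attal \cite{AA} prove the convergence of an inverse Gaussian scheme. In the classical Heston model, Mickel and Neuenkirch \cite{MN} obtain weak rates for two Euler-type schemes in terms of the Feller index. To our knowledge, no rate was known for the Euler scheme of \eqref{eq:model}.

Two recent discoveries show where the difficulty lies. The law of $V_t$ has an atom at zero for all values of the parameters (Friesen, Gerhold and Wiedermann \cite{FGW}, Bourdon and Jeannin \cite{BJ}), so the singularity of the square root cannot be avoided. Moreover, pathwise uniqueness fails (Neuman \cite{Neu}, Huber \cite{Hub}), so a weak rate cannot be obtained from a pathwise stability estimate.

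We prove that the weak order is exactly
\begin{equation}\label{eq:rate}
r=\min\Big(\gamma,\big(H+\tfrac12\big)^2\Big),\qquad\text{where}\qquad
\frac{\gamma\,\Gamma(H+\frac12-\gamma)}{\Gamma(1-\gamma)}=\frac{4H\,\Gamma(\frac12-H)}{\Gamma(1-2H)},\quad 0<\gamma<H+\tfrac12 .
\end{equation}
It depends on $H$ only, and lies strictly between $2H$ and $H+\frac12$. For $H=0.1$ it is about $0.317$.

The scheme fails to be affine only when the discretized variance is negative, so the bias is controlled by the expected negative part. We first prove a pathwise property: when the scheme returns above zero, its negative past has been entirely compensated at all future lags. This bounds the negative part by Laplace transforms of the positive part. These transforms satisfy an affine formula whose error is again the negative part, and a suitable choice of test functions closes the estimate. The exponent $\gamma$ appears when the fractional Riccati equation is linearized at its singular solution $c\,t^{-\alpha}$.

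Several ingredients come from earlier work. The singular solution is used in \cite{FGW,BJ,Neu}. Neuman \cite[(2.12)--(2.16)]{Neu} proves that $\E[V_{t-u}\,|\,V_t=0]\le Cu^p$ under a condition which amounts to $p<\gamma$, so this threshold is implicit in his study of the continuous model. Linearization at a singular solution also determines the size of the boundary of super-Brownian motion in Mueller, Mytnik and Perkins \cite{MMP}. The facts we use about renewal sequences go back to Kaluza \cite{Kal} and Horn \cite{Horn}. Lemma \ref{lem:cone} is a sign-change argument of the type used in total positivity, and is related to the nonnegativity preserving kernels of Alfonsi \cite{Alf}. The $\ell^1$ contraction in Lemma \ref{lem:affine} is a discrete form of an argument of Brezis and Strauss \cite{BS}.

Section \ref{sec:results} defines the scheme and states the results, Section \ref{sec:num} compares them with published simulations, and Section \ref{sec:proofs} contains the proofs.

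\section{Time discretization of the rough Heston model and the error analysis}\label{sec:results}

\begin{assumption}\label{ass}
$H\in(0,\frac12)$, $\rho\in(-1,1)$, the constants $T,S_0,V_0,\theta,\lambda,\nu$ are positive, and $\lambda'\ge0$.
\end{assumption}

We use the following facts from Abi Jaber, Larsson and Pulido \cite[Theorem 7.1]{ALP}. Equation \eqref{eq:model} has a weak solution which is unique in law, and $S$ is a martingale. Let
$$R(z,x):=\tfrac12(z^2-z)+(\rho\nu z-\lambda)x+\tfrac12\nu^2x^2 .$$
For $\Re z\in[0,1]$, the equation $\Psi(t)=\int_0^tK(t-s)R(z,\Psi(s))\,ds$ has a unique solution in $L^2(0,T)$, and
\begin{equation}\label{eq:ALP}
\E[S_T^z]=S_0^z\exp\Big(\int_0^T\big(V_0R(z,\Psi(t))+\theta\Psi(t)\big)\,dt\Big).
\end{equation}

\subsection{The Euler scheme}

Let $h=T/n$, $t_k=kh$, $\Delta B_k=B_{t_k}-B_{t_{k-1}}$ and $\Delta W_k=W_{t_k}-W_{t_{k-1}}$. We write $x^\pm=\max(\pm x,0)$. The scheme is
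\begin{equation}\label{eq:scheme}
\begin{split}
V^n_k&=V_0+\sum_{i=0}^{k-1}K(t_k-t_i)\Big(\big(\theta-\lambda V^{n,+}_i+\lambda'V_i^{n,-}\big)h+\nu\sqrt{V^{n,+}_i}\,\Delta B_{i+1}\Big),\\
S^n_k&=S_0\exp\Big(\sum_{i=0}^{k-1}\Big(\sqrt{V^{n,+}_i}\,\Delta W_{i+1}-\tfrac12V_i^{n,+}h\Big)\Big).
\end{split}
\end{equation}
The choice $\lambda'=\lambda$ gives the variance scheme of \cite{RTY}, and $\lambda'=0$ gives the scheme of \cite{RTY2}. In the terminology of \cite{LKD} these are partial and full truncation.

The function
$$\chi(x):=\frac{x\,\Gamma(\alpha-x)}{\Gamma(1-x)}=\frac{x}{\Gamma(1-\alpha)}\int_0^1t^{\alpha-x-1}(1-t)^{-\alpha}dt$$
increases from $0$ to $\infty$ on $(0,\alpha)$, and $\chi(x)/x$ is increasing. So the equation $\chi(\gamma)=2\chi(2H)$ in \eqref{eq:rate} has a unique root, and $2H<\gamma<4H$. There is $H_*\in(0,\frac12)$ such that $\gamma<\alpha^2$ for $H<H_*$ and $\gamma>\alpha^2$ for $H>H_*$ (Remark \ref{rem:Hstar}). Recall that $r=\gamma\wedge\alpha^2$, and denote the error on the call with strike $x>0$ by
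$$e_n(x):=\E\big[(S^n_n-x)^+\big]-\E\big[(S_T-x)^+\big].$$
Since $S^n$ and $S$ are martingales, $e_n(x)$ is also the error on the put.

\begin{theorem}\label{thm:weak}
Let Assumption \ref{ass} hold, with $H\neq H_*$. The following bounds hold for all large $n$.

\smallskip\noindent $(i)$ For every $M>0$ there is $C<\infty$ such that $\ \sup_{0<x\le M}|e_n(x)|\le Cn^{-r}$.

\smallskip\noindent $(ii)$ There are $M,c>0$ such that $\ \sup_{1/M\le x\le M}e_n(x)\ge c\,n^{-r}$.

\smallskip\noindent $(iii)$ For every $\delta>0$ there are $c,C>0$ such that
$$c\,n^{-r}~\le~\sup_{A\text{ Borel}}\big|\P(S^n_n\in A)-\P(S_T\in A)\big|~\le~Cn^{-r+\delta}.$$
When $H=H_*$, the same holds with $C$, $1/c$, and the constant $M$ in $(ii)$ replaced by powers of $\log n$.
\end{theorem}

\begin{remark}
There is no absolute value in $(ii)$: for some strikes the scheme overprices by an amount of order $n^{-r}$. The theorem concerns the terminal price. We do not obtain a rate for general path-dependent payoffs.
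\end{remark}

\begin{remark}\label{rem:Hstar}
One has $\gamma>\alpha^2$ if and only if
$$\frac{2\chi(2H)}{\chi(\alpha^2)}=\frac{4(2\alpha-1)}{\alpha(1+\alpha)}\cdot\frac{\Gamma(2-\alpha)\Gamma(2-\alpha^2)}{\Gamma(3-2\alpha)\Gamma(1+\alpha-\alpha^2)}>1 .$$
This product equals $0$ at $\alpha=\frac12$ and $2$ at $\alpha=1$. The logarithmic derivative of the first factor is at least $\frac12$. That of the second is at least $-(2\alpha-1)(1-\alpha)^2\pi^2/6>-\frac12$, because $\Gamma'/\Gamma$ is increasing on $[1,\infty)$ with slope at most $\pi^2/6$. Hence the product crosses $1$ exactly once.
\end{remark}

\subsection{The negative part of the scheme}

Theorem \ref{thm:weak} rests on the next result. Set $\eps_n:=n^{-r}$ if $H\ne H_*$, and $\eps_n:=n^{-r}\log n$ if $H=H_*$.

\begin{theorem}\label{thm:neg}
Let Assumption \ref{ass} hold, and let $\sigma:=\alpha+(1-\alpha)^2$. There are $c,C>0$ such that, for all large $n$:

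\smallskip\noindent $(i)$ $h\sum_{k\in I}\E[V^{n,-}_k]\le C\eps_n(m/n)^\sigma$ for every set $I\subset\{1,\dots,n\}$ of $m$ consecutive integers;

\smallskip\noindent $(ii)$ $h\sum_{k=1}^n\E[V^{n,-}_k]\ge c\,n^{-r}$.
\end{theorem}

\begin{remark}
Here is a heuristic for the two exponents. The scheme overshoots zero by about $h^{2H}$, and the noise is then switched off. After a time $t$ the overshoot has decayed to $h^\alpha t^{\alpha-1}$, while the drift has added $t^\alpha$. So the scheme stays negative for a time $h^\alpha$, at depth $h^{\alpha^2}$. Because of the atom at zero, such periods fill a positive fraction of $[0,T]$. In addition, a fraction $h^{\gamma-2H}$ of the steps lie at the edge of the zero set, and each of them contributes an overshoot $h^{2H}$.
\end{remark}

\subsection{The Monte-Carlo method and its complexity}

With direct summation, $N$ paths of \eqref{eq:scheme} cost $O(Nn^2)$ operations. Taking $N$ of order $\eps^{-2}$ and $n$ of order $\eps^{-1/r}$ in Theorem \ref{thm:weak}.$(i)$ gives the following bound. By Theorem \ref{thm:weak}.$(ii)$, this order of $n$ cannot be lowered.

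\begin{proposition}
Let $H\ne H_*$. The Euler Monte-Carlo estimator of a put price reaches a root mean square error $\eps$, uniformly over bounded strikes, at cost at most $C\eps^{-2-2/r}$.
\end{proposition}

\section{A numerical example}\label{sec:num}

This section is an illustration and is not used in the proofs. Solving \eqref{eq:rate} gives $r\approx0.176$ for $H=0.05$ and $r\approx0.317$ for $H=0.1$. Above $H_*\approx0.136$ one has $r=(H+\frac12)^2$.

The table shows the errors on an at-the-money call for $H=0.1$, computed from the simulations reported in \cite[Section 3.3]{RTY}. Their statistical errors lie between $0.23\cdot10^{-3}$ and $0.25\cdot10^{-3}$. All six errors are positive, and each is within two statistical errors of $0.005\,n^{-0.317}$, where only the prefactor is fitted.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$n$&4&10&20&40&80&160\\\hline
Observed error $\times10^3$&2.92&2.31&1.57&1.66&1.69&1.22\\\hline
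$5\,n^{-0.317}$&3.22&2.41&1.93&1.55&1.25&1.00\\\hline
\end{tabular}
\end{center}

\section{Proof of Theorems \ref{thm:weak} and \ref{thm:neg}}\label{sec:proofs}

We take $n$ large. The letters $c,C$ stand for positive constants which do not depend on $n$ or on time indices, and $\asymp$ means two-sided bounds with such constants. Sequences are indexed by $j\ge0$ and vanish at $j=-1$. We write $(x*y)_k=\sum_{j=0}^kx_jy_{k-j}$ and $\|x\|=\sum_{j=0}^n|x_j|$. The conditional expectation at time $t_k$ is $\E_k$.

\subsection{The scheme as a renewal equation}

Let $u_j:=1/(j+1)$ and $w:=u^{1-\alpha}$. Define $(p_j)_{j\ge1}$ by $w_j=\sum_{i=1}^jp_iw_{j-i}$ for $j\ge1$, and set
$$\pb_j:=1-\sum_{i=1}^jp_i,\qquad (Dx)_j:=x_j-\sum_{i=1}^jp_ix_{j-i}.$$
Then $D(w*x)=x$, $D1=\pb$, $\pb*w=1$, and $\sum_{j\le k}(Dx)_j=(\pb*x)_k$.

\begin{lemma}\label{lem:p}
$(i)$ The sequence $p$ is a nonincreasing, log-convex probability distribution, and $p_j\asymp j^{-1-\alpha}$.

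\smallskip\noindent $(ii)$ For $b\in(0,1)$,
$$(Du^b)_j=j^{-b-\alpha}\Big(d(b)+O\big(j^{-((1-b)\wedge\alpha)}\big)\Big),\qquad d(b):=\frac{\Gamma(1-b)}{\Gamma(\alpha)\Gamma(1-b-\alpha)} .$$

\noindent $(iii)$ Let $0\le\mu'\le Cn^{-\alpha}$, $q_1:=p_1-\mu'$, and $q_j:=p_j$ for $j\ge2$. Let $w'_0=1$ and $w'_j=\sum_{i=1}^jq_iw'_{j-i}$. Then $q$ is positive, nonincreasing and log-convex, $w'\le w$, and $w'_j\ge c\,w_j$ for $j\le2n+1$.
\end{lemma}

\begin{proof}
We have $w_j=\Gamma(1-\alpha)^{-1}\int_0^\infty e^{-(j+1)t}t^{-\alpha}dt=\int_0^1t^j\,\mathfrak m(dt)$ for a probability measure $\mathfrak m$. On $L^2(\mathfrak m)$, let $\mathsf A$ be the multiplication by $t$ and $\Pi$ the projection on the functions of mean zero. Splitting each product $\mathsf A^j$ at the first projection on the constants gives
$$p_j=\langle1,\mathsf A(\Pi\mathsf A)^{j-1}1\rangle=\big\langle\mathsf A^{1/2}1,(\mathsf A^{1/2}\Pi\mathsf A^{1/2})^{j-1}\mathsf A^{1/2}1\big\rangle .$$
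So $(p_{j+1})_{j\ge0}$ is the moment sequence of a measure on $[0,1]$, and is nonincreasing and log-convex.

The polylogarithm $\mathrm{Li}_b(x)=\sum_{j\ge1}j^{-b}x^j$ is analytic on $\mathbb C\setminus[1,\infty)$ and equals $\Gamma(1-b)(1-x)^{b-1}+O(1)$ near $1$ \cite[Theorem VI.7]{FS}. The function $\mathrm{Li}_{1-\alpha}(x)/x=\int(1-xt)^{-1}\mathfrak m(dt)$ has no zero in this domain. Hence
\begin{align*}
1-\sum_jp_jx^j&=\frac{x}{\mathrm{Li}_{1-\alpha}(x)}=\frac{(1-x)^\alpha}{\Gamma(\alpha)}+O(|1-x|^{2\alpha}),\\
\sum_j(Du^b)_jx^j&=\frac{\mathrm{Li}_b(x)}{\mathrm{Li}_{1-\alpha}(x)}=\frac{\Gamma(1-b)}{\Gamma(\alpha)}(1-x)^{b+\alpha-1}\Big(1+O\big(|1-x|^{(1-b)\wedge\alpha}\big)\Big).
\end{align*}
A function which is analytic in this domain and $O(|1-x|^s)$ near $1$ has Taylor coefficients $O(j^{-s-1})$ \cite[Theorem VI.3]{FS}. This proves $(i)$ and $(ii)$.

Since $p$ is not geometric, its representing measure is not a point mass, so $p_1p_3>p_2^2$. Thus $q$ is log-convex for large $n$, and nonincreasing because it is summable. Consider a renewal process with step law $p$, conditioned to visit $j$. The ratio $w'_j/w_j$ is the expectation of $(q_1/p_1)^Z$, where $Z$ counts the unit steps before $j$. As $\E[Z]\le(w*w)_j/w_j\le Cn^\alpha$, Jensen's inequality gives $(iii)$.
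\end{proof}

One has $d(b)>0$ for $b<1-\alpha$, and $d(b)=-\chi(b+\alpha-1)/\Gamma(\alpha)$ for $b>1-\alpha$. So $d$ is strictly decreasing on $[\alpha,1)$, and
\begin{equation}\label{eq:kappa}
\kappa:=\gamma-2H\in(0,1-\alpha),\qquad c_*:=-2d(\alpha)=-d(\alpha+\kappa)>0 .
\end{equation}

We now rescale the scheme. Let
$$\tau:=\frac{h^\alpha}{\Gamma(\alpha)},\qquad X_k:=\frac{hV^n_k}{\nu^2\tau^2},\qquad \xi_k:=\frac{\Delta B_k}{\sqrt h},\qquad\mu:=\lambda\tau,\qquad\mu':=\lambda'\tau,\qquad\vt_\infty:=\frac{\theta h}{\nu^2\tau}.$$
Put $\vt_0:=X_0$ and $\vt_k:=X_0\pb_k+\vt_\infty$ for $k\ge1$. Applying $D$ to \eqref{eq:scheme} gives
\begin{equation}\label{eq:X}
(DX)_k=\vt_k+\zeta_k,\qquad\zeta_k:=-\mu X_{k-1}^++\mu'X_{k-1}^-+\sqrt{X_{k-1}^+}\,\xi_k,\qquad \zeta_0:=0 .
\end{equation}
For $1\le k\le n$ and fixed $b\in(0,1)$,
\begin{equation}\label{eq:vt}
\vt_\infty\asymp n^{\alpha-1},\qquad\vt_k\asymp n^{2H}k^{-\alpha},\qquad(u^b*\vt)_k\asymp n^{2H}k^{1-\alpha-b}.
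\end{equation}
The influence of the past up to time $k\geq-1$ on a later time $l$ is
$$F_k(l):=\vt_l+\sum_{i=0}^kp_{l-i}X_i,\qquad l>k,$$
so that $X_k=F_{k-1}(k)+\zeta_k$. Given a terminal index $k$ and a deterministic sequence $\psi$, set $\Lambda_i:=\sum_{l=i+1}^k\psi_{k-l}F_i(l)$. Direct substitution gives
\begin{equation}\label{eq:sbp}
\Lambda_{-1}=(\psi*\vt)_k,\qquad\Lambda_k=0,\qquad\Lambda_i-\Lambda_{i-1}=\psi_{k-i}\,\zeta_i-(D\psi)_{k-i}X_i .
\end{equation}

\subsection{The scheme below zero}

While $X$ is nonpositive, it follows the noiseless recursion with weights $q$. The next lemma describes this recursion.

\begin{lemma}\label{lem:cone}
Let $Q(l)/q_{l-s}$ be nonnegative and nondecreasing in $l>s$. Given $x_{s+1}\in\mathbb R$, let $x_l=Q(l)+\sum_{s<i<l}q_{l-i}x_i$ for $l\ge s+2$, that is,
\begin{equation}\label{eq:U}
x_{s+1+j}=w'_j\,(x_{s+1}+U_j),\qquad U_j:=\sum_{i=1}^j\frac{w'_{j-i}}{w'_j}\,Q(s+1+i).
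\end{equation}
$(i)$ Suppose that $k>s$, $x_k\ge0$, and $x_i\le0$ for $s<i<k$. Let $\widetilde Q(l):=Q(l)+\sum_{s<i<k}q_{l-i}x_i$. Then $\widetilde Q(l)/q_{l-k}$ is nonnegative and nondecreasing in $l>k$.

\smallskip\noindent $(ii)$ The sequence $U$ is nondecreasing, and $w'$ is log-convex.
\end{lemma}

\begin{proof}
$(i)$ By log-convexity, $q_{l-i}/q_{l-s}$ is nonincreasing in $l>i$ when $i>s$. So $\widetilde Q(l)/q_{l-s}$ is nondecreasing in $l\ge k$. It is nonnegative at $l=k$, because $\widetilde Q(k)=x_k$ if $k\ge s+2$, and $\widetilde Q=Q$ if $k=s+1$. It remains to multiply by the nondecreasing sequence $q_{l-s}/q_{l-k}$.

$(ii)$ By $(i)$, the sequence $x$ stays nonnegative after its first nonnegative term. Taking $x_{s+1}=-U_j$ gives $U_{j+1}\ge U_j$. For $Q(l)=q_{l-s}$ and $x_{s+1}=q_1$ we have $x_{s+j}=w'_j$, so $w'_{j+1}/w'_j=q_1+U_j$ is nondecreasing.
\end{proof}

We call \emph{stretch} a maximal run of indices at which $X\le0$. If $X_k\le0$, let $A_k:=k-\max\{s<k:X_s>0\}$ be the age of the stretch and $Y_k:=X_k^-/w'_{A_k-1}$. If $X_k>0$, let $Y_k:=0$. In both cases $X_k^-\le Y_k$. Set
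$$c_0:=\frac{p_1}4,\qquad\Theta_k:=\sum_{i<k}p_{k-i}X_i^+,\qquad\Nc_m:=\max_I\sum_{k\in I}\E[X_k^-].$$
Here and below, $I$ is a set of at most $m$ consecutive integers in $\{1,\dots,n\}$.

\begin{proposition}\label{prop:stretch}
Let $0\le k\le n$.

\smallskip\noindent $(i)$ If $X_k>0$, then $F_k(l)\ge p_{l-k}X_k$ for $l>k$. In all cases, $\sum_{l>k}F_k(l)^-\le Y_k$.

\smallskip\noindent $(ii)$ $\E[e^{c_0Y_k}]\le2$ and $\E[e^{c_0Y_k}X_k^-]\le4\,\E[X_k^-]$.

\smallskip\noindent $(iii)$ $\displaystyle\sum_{k\in I}\E[X_k^-]\le Cm^\alpha+C\sum_{k\in I}\vt_k^{1-\alpha}+C\sum_{k\in I}\E\Big[\one_{X_k\le0}\,A_k^{\alpha-1}\big(1\wedge A_k\Theta_k\big)\Big].$
\end{proposition}

\begin{proof}
$(i)$ We claim that whenever $X_s>0$, the ratio $F_{s-1}(l)/q_{l-s}$ is nonnegative and nondecreasing in $l>s$. For $s=0$ it equals $X_0\sum_{i\ge1}q_{l+i}/q_l+\vt_\infty/q_l$, so the claim holds. If it holds at $s$, then Lemma \ref{lem:cone} applies to
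\begin{equation}\label{eq:Q}
Q(l):=F_{s-1}(l)+q_{l-s}X_s .
\end{equation}
With $x_{s+1}=X_{s+1}$, the sequences $x$ and $X$ agree up to and including the next time $k$ at which $X_k>0$. Since $\widetilde Q(l)=F_{k-1}(l)$ for $l>k$, the claim holds at $k$. This proves the claim and the first assertion.

From now on, $U_j$ is given by \eqref{eq:U} and \eqref{eq:Q}. It is known at time $s$. Let $X_s>0$ and $k=s+1+j$. As $U$ is nondecreasing, $k$ belongs to a stretch starting at $s+1$ if and only if $-X_{s+1}-U_j\ge0$, and in that case $Y_k=-X_{s+1}-U_j$.

In that case let $x$ start from $x_{s+1}=-U_j$. Then $x_k=0$ and $X_i=x_i-Y_kw'_{i-s-1}$ for $s<i\le k$. Lemma \ref{lem:cone}.$(i)$ gives $F_k(l)\ge-Y_k\sum_{s<i\le k}p_{l-i}w_{i-s-1}$. Summing over $l>k$ and using $\pb*w=1$ proves the second assertion.

\smallskip
$(ii)$ On $\{X_s>0\}$, the variable $X_{s+1}$ is conditionally Gaussian with variance $X_s$. By $(i)$,
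\begin{equation}\label{eq:mean}
\tfrac12p_1X_s\le\E_s[X_{s+1}]\le\vt_{s+1}+\Theta_{s+1}.
\end{equation}
So the conditional density of $-X_{s+1}-U_j$ at $y\ge0$ is $e^{-2c_0y}$ times a nonincreasing function of $y$. Conditionally on being nonnegative, this variable is therefore stochastically dominated by the exponential law of parameter $2c_0$. The same holds for the size-biased versions of the two laws. The means of $e^{c_0y}$ under the exponential law and under its size-biased version are $2$ and $4$. Summing over $s$ gives $(ii)$.

\smallskip
$(iii)$ Let $k_0=\min I$ and $k_1=\max I$. Since $Y$ is nonincreasing along a stretch, a stretch containing $k_0$ contributes at most $Y_{k_0}\sum_{j<m}w_j\le Cm^\alpha Y_{k_0}$ to $\sum_{k\in I}X_k^-$.

Now let $k_0\le s<k_1$ with $X_s>0$, and put $j_1=k_1-s-1$ and $y_j=(-X_{s+1}-U_j)^+$. A stretch starting at $s+1$ contributes at most $\sum_{j\le j_1}w_jy_j$. We have
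$$y_j\le y_j\wedge(U_{2j+1}-U_j)+y_{2j+1},\qquad w_jy_{2j+1}\le2^{-\alpha}\big(w_{2j}y_{2j}+w_{2j+1}y_{2j+1}\big).$$
Summing over $j\le j_1$, we obtain
\begin{equation}\label{eq:doubling}
(1-2^{-\alpha})\sum_{j\le j_1}w_jy_j\le\sum_{j\le j_1}w_j\big(y_j\wedge(U_{2j+1}-U_j)\big)+Cm^\alpha y_{j_1}.
\end{equation}
The terms $y_{j_1}$ add up over $s$ to at most $Y_{k_1}$. Let $k=s+1+j$. By the log-convexity of $w'$ and Lemma \ref{lem:p}.$(iii)$,
$$U_{2j+1}-U_j\le\sum_{i=j+1}^{2j+1}\frac{w'_{2j+1-i}}{w'_{2j+1}}\,Q(s+1+i)\le C(j+1)\Big(\vt_k+\sum_{i\le s}p_{k-i}X_i^+\Big).$$
When $k$ belongs to the stretch, the right-hand side is $CA_k(\vt_k+\Theta_k)$. By the domination in $(ii)$,
$$\E_s\big[y_j\wedge(U_{2j+1}-U_j)\big]\le C\big(1\wedge(U_{2j+1}-U_j)\big)\,\E_s\big[\one_{-X_{s+1}\ge U_j}\big].$$
We insert these bounds in \eqref{eq:doubling} and sum over $s$. The result follows from $\E[Y_{k_0}+Y_{k_1}]\le C$ and $A^{\alpha-1}(1\wedge A\vt_k)\le\vt_k^{1-\alpha}$.
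\end{proof}

\subsection{Laplace transforms of the positive part}

Let $a_0:=c_0/3$ and $N(x):=\mu x+x^2/2$. A \emph{source} is a sequence $f$ with values in $[0,a_0^2/2]$. We define $\psi=\psi^f$ and $\Lc_k(f)$ by
$$(D\psi)_j+N(\psi_{j-1})=f_j\quad(j\ge0),\qquad\qquad\Lc_k(f):=e^{-(\psi*\vt)_k}.$$
By induction, $\psi^f$ takes values in $[0,a_0]$ and is nondecreasing in $f$. We shall use in particular the sequences
$$g^{L,J}_j:=L\,(J+j)^{-1-\alpha},\qquad1\le L\le J .$$

\begin{lemma}\label{lem:affine}
Let $f$ be a source, $\psi=\psi^f$ and $\varphi_j:=(D\psi)_j+\mu'\psi_{j-1}$. Then
$$\sum_{k\in I}\Big|\E\big[e^{-(f*X^+)_k}\big]-\Lc_k(f)\Big|\le4\,\|\varphi\|\,\Nc_m .$$
Moreover $\|\varphi\|\le C\|f\|$. If $f=f'+g^{L,J}$ with $f'\ge0$, then $\|\varphi\|\le C\big(\|f'\|+L^{1/2}J^{(1-3\alpha)/2}\big)$. The constant $C$ does not depend on $f,L,J$.
\end{lemma}

\begin{proof}
Fix $k$. For $-1\le i\le k$, let
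$$\Phi_i:=\exp\Big(-\sum_{l\le i}f_{k-l}X_l^+-\Lambda_i+N(\psi_{k-i-1})X_i^+-\mu'\psi_{k-i-1}X_i^-\Big).$$
Then $\Phi_{-1}=\Lc_k(f)$ and $\Phi_k=e^{-(f*X^+)_k}$. By \eqref{eq:sbp},
$$\Phi_i\,e^{\varphi_{k-i}X_i^-}=\Phi_{i-1}\exp\Big(-\psi_{k-i}\sqrt{X_{i-1}^+}\,\xi_i-\tfrac12\psi_{k-i}^2X_{i-1}^+\Big).$$
Hence $\E[\Phi_i]-\E[\Phi_{i-1}]=\E[\Phi_i(1-e^{\varphi_{k-i}X_i^-})]$. On $\{X_i<0\}$, Proposition \ref{prop:stretch}.$(i)$ gives $\Phi_i\le e^{a_0Y_i}$. Since $|\varphi_j|\le2a_0$, the difference is at most $|\varphi_{k-i}|\,\E[e^{c_0Y_i}X_i^-]\le4|\varphi_{k-i}|\,\E[X_i^-]$ in absolute value. We sum over $i$ and $k$ to get the first claim.

Since $\mu,\mu'\le C\pb_n$, we have $\mu'\|\psi\|\le C(\pb*\psi)_n\le C\|D\psi\|$. So it suffices to bound $\|D\psi\|$. Let $\tilde\psi$ be any sequence in $[0,a_0]$ and $\tilde f_j:=(D\tilde\psi)_j+N(\tilde\psi_{j-1})$. As $0\le N'\le p_1$ on $[0,a_0]$, subtracting the two recursions gives
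$$\big(D|\psi-\tilde\psi|\big)_j+\big|N(\psi_{j-1})-N(\tilde\psi_{j-1})\big|\le|f_j-\tilde f_j| .$$
The first term has a nonnegative sum over $j\le n$. Therefore $\|D\psi-D\tilde\psi\|\le2\|f-\tilde f\|$. The choice $\tilde\psi=0$ gives $\|D\psi\|\le2\|f\|$.

For the last claim, write $g=g^{L,J}$ and take $\tilde\psi_j=\sqrt{2g_{j+1}}$. Then $\|f-\tilde f\|\le\|f'\|+g_0+\|D\tilde\psi\|+\mu\|\tilde\psi\|$. As $\tilde\psi$ is decreasing, $(D\tilde\psi)_j\le\pb_j\tilde\psi_j$. As the partial sums of $D\tilde\psi$ are nonnegative, $\|D\tilde\psi\|\le2\sum_j\pb_j\tilde\psi_j$. The terms $g_0$ and $\mu\|\tilde\psi\|$ are also at most $C\sum_j\pb_j\tilde\psi_j$, and this sum is at most $CL^{1/2}J^{(1-3\alpha)/2}$.
\end{proof}

\begin{lemma}\label{lem:ricc}
Fix a source $f$, independent of $n$, with $f_0>0$ and $f_j=O(j^{-1-\alpha})$. Let $g\ge0$ be such that $f+g$ is a source and $g_j\le Lj^{-1-\alpha}$ for $j\ge1$, where $L\ge1$. With constants which depend on $f$ but not on $g$ or $L$:

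\smallskip\noindent $(i)$ $\Lc_k(f)-\Lc_k(f+g)\le C\big(1\wedge L^{\kappa/(1-\alpha)}k^{-\kappa}\big)$ for $1\le k\le n$;

\smallskip\noindent $(ii)$ if $L\le2n^{1-\alpha}$, then $\Lc_k(g)\ge\Lc_k(f+g)\ge c$ for $n/2\le k\le n$.

\smallskip\noindent $(iii)$ If $g=\upsilon\one_{\{0\}}$ with $\upsilon>0$ fixed, then $\Lc_k(f)-\Lc_k(f+g)\ge c_\upsilon n^{-\kappa}$ for $n/2\le k\le n$.
\end{lemma}

\begin{proof}
All the equations below have the form $(Dx)_j+P_jx_{j-1}+\iota x_{j-1}^2=g_j$, with $0\le P_j\le2a_0$, $\iota\in\{0,\frac12\}$, and a solution in $[0,a_0]$. Such an equation expresses $x_j$ as a nondecreasing function of $x_0,\dots,x_{j-1}$ in the region $x_{j-1}\le2a_0$. By induction, a sequence which is below the solution for $j<j_0$ and is a subsolution for $j\ge j_0$ stays below it. The symmetric statement holds for a supersolution $\bar x$, provided that $\bar x_{j-1}\le2a_0$ whenever $\bar x_j<a_0$. All our supersolutions have this property.

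Fix $\eta>0$ with $2\eta<\kappa$ and $\kappa+2\eta<1-\alpha$. If $\pi=(1+Mu^{b'})^{-1}$ with $M\ge1$ and $b'>0$, then $\pi$ is increasing, $1-\pi_j\ge\frac12u_j^{b'}$, and
\begin{equation}\label{eq:prod}
D(u^b\pi)_j=\pi_j(Du^b)_j+(1-\pi_j)\sum_{i<j}p_{j-i}\,u_i^b\,\pi_i\Big((u_i/u_j)^{b'}-1\Big).
\end{equation}

\emph{Step 1: the singular solution.} Let $\psi=\psi^f$, and let $\psi^0$ solve the same equation with $\mu=0$. Then $\psi$ is a subsolution and $\psi+\mu$ is a supersolution of the latter, so $\psi\le\psi^0\le\psi+\mu$. We show that
\begin{equation}\label{eq:psi0}
\psi^0\asymp u^\alpha,\qquad|\psi^0_{j-1}-c_*j^{-\alpha}|\le Cj^{-\alpha-2\eta}.
\end{equation}
For $\bar x=c_*u^\alpha+Mu^{\alpha+2\eta}$ with $M\ge1$, Lemma \ref{lem:p}.$(ii)$ and \eqref{eq:kappa} give
$$(D\bar x)_j+\tfrac12\bar x_{j-1}^2-f_j\ge M\big(d(\alpha+2\eta)+c_*\big)j^{-2\alpha-2\eta}-CMj^{-1-\alpha}.$$
Next take $\underline x=c_*u^\alpha\pi$ with $b'=2\eta$. Since $\pi_i\le\pi_j$, the sum in \eqref{eq:prod} is at most $\pi_j\big((Du^\alpha)_j-u_j^{-2\eta}(Du^{\alpha+2\eta})_j\big)$. Hence
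$$(D\underline x)_j+\tfrac12\underline x_{j-1}^2\le c_*\pi_j\,j^{-2\alpha}\Big(-(1-\pi_j)\big(d(\alpha+2\eta)+c_*+o(1)\big)+Cj^{\alpha-1}\Big).$$
As $d(\alpha+2\eta)+c_*>0$, the sequences $\bar x$ and $\underline x$ are a supersolution and a subsolution for $j\ge j_0$, where $j_0$ does not depend on $M$. Since $\psi^0>0$, they enclose $\psi^0$ for $j<j_0$ when $M$ is large. This proves \eqref{eq:psi0}. In particular $\psi_j\ge cu_j^\alpha$ for $j\le cn$, and \eqref{eq:vt} gives
\begin{equation}\label{eq:psivt}
(\psi*\vt)_k\asymp(n/k)^{2H},\qquad1\le k\le n .
\end{equation}

\emph{Step 2: proof of $(i)$ and $(ii)$.} The difference $x=\psi^{f+g}-\psi^f$ solves
$$(\mathcal Dx)_j+\tfrac12x_{j-1}^2=g_j,\qquad(\mathcal Dx)_j:=(Dx)_j+P_jx_{j-1},\qquad P_j=\mu+\psi_{j-1}\ge c_*j^{-\alpha}-Cj^{-\alpha-2\eta}.$$
Let $\ell:=L^{1/(1-\alpha)}$ and $\pi:=(1+\ell^\eta u^\eta)^{-1}$. In \eqref{eq:prod} we keep only the indices with $2\le u_i/u_j\le4$, for which $\pi_i\ge\pi_j/4$. We also use $\pi_{j-1}\ge(1-1/j)\pi_j$ and $d(\alpha+\kappa)+c_*=0$. This gives
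$$\mathcal D(u^{\alpha+\kappa}\pi)_j\ge\pi_j\,j^{-2\alpha-\kappa}\big(c(1-\pi_j)-Cj^{-2\eta}\big)\ge\tfrac c2\,\pi_j(1-\pi_j)\,j^{-2\alpha-\kappa}$$
for $j\ge j_0$, with $j_0$ independent of $\ell$. Choose $\kappa_1$ with $\max(\kappa+\eta,\frac{1-\alpha}2)<\kappa_1<1-\alpha$, and set
$$\bar x:=M_1\ell^\kappa u^{\alpha+\kappa}\pi+M_2\ell^{\kappa_1}u^{\alpha+\kappa_1}.$$
With $t=\ell/j$, we find for $j\ge j_0$
$$j^{2\alpha}\Big((\mathcal D\bar x)_j+\tfrac12\bar x_{j-1}^2-g_j\Big)\ge cM_1t^{\kappa+\eta}\one_{t\le1}+\tfrac12M_2^2t^{2\kappa_1}-CM_2t^{\kappa_1}-t^{1-\alpha}.$$
Take $M_2$ so large that this is nonnegative for $t\ge1$ and that $\bar x_j\ge a_0$ for $j<j_0$. Then take $M_1$ so large that it is nonnegative for $t\le1$. Thus $x\le\bar x$, and by \eqref{eq:vt},
$$(x*\vt)_k\le C(n/k)^{2H}\big((\ell/k)^\kappa+(\ell/k)^{\kappa_1}\big).$$
Together with \eqref{eq:psivt}, this gives $(ii)$. It also gives $(i)$, which is trivial for $k\le\ell$, because $e^{-v}-e^{-v-v'}\le v'/v$ for $v>0$ and $v'\ge0$.

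\smallskip
\emph{Step 3: proof of $(iii)$.} We now write the equation for $x$ as $(\mathcal Dx)_j=0$ for $j\ge1$, with $x_0=\upsilon$ and
$$P_j=\mu+\tfrac12\big(\psi^f+\psi^{f+g}\big)_{j-1}\le\mu+c_*j^{-\alpha}+Cj^{-\alpha-2\eta}.$$
Here Step 1 was applied to both sources. Recall that $d(\kappa)>0$, and let $\underline x:=u^{\alpha+\kappa}+u^{\alpha+\kappa+\eta}-3\mu\,u^\kappa/d(\kappa)$. Then
$$(\mathcal D\underline x)_j\le\big(d(\alpha+\kappa+\eta)+c_*+o(1)\big)j^{-2\alpha-\kappa-\eta}-\big(1+o(1)\big)\mu\,j^{-\alpha-\kappa},$$
which is negative for $j\ge j_0$, with $j_0$ independent of $n$. Since $x_j\ge\upsilon(p_1/2)^j$, comparison gives $x\ge c\,\underline x$. So $x_j\ge cu_j^{\alpha+\kappa}$ for $j\le cn$, and $(x*\vt)_k\ge cn^{-\kappa}$ for $n/2\le k\le n$. We conclude with \eqref{eq:psivt}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:neg}.$(i)$}

Let $\kappa':=\kappa\wedge(1-\alpha)^2$. We have $hV_k^n=\nu^2\tau^2X_k$, $\tau^2\asymp n^{-2\alpha}$ and $2\alpha-r=1-\kappa'$. So we must show that $\Nc_m\le Cn^{1-\kappa'}(m/n)^\sigma$, with an extra factor $\log n$ if $\kappa=(1-\alpha)^2$. Note that $\Nc_m<\infty$ by Proposition \ref{prop:stretch}.$(ii)$.

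Let $G:=g^{L,J}*X^+$ with $J$ large, and $0<\upsilon\le a_0^2/4$. Lemmas \ref{lem:affine} and \ref{lem:ricc}.$(i)$, for the sources $\upsilon\one_{\{0\}}$ and $\upsilon\one_{\{0\}}+g^{L,J}$, give
\begin{equation}\label{eq:key}
\sum_{k\in I}\E\big[e^{-\upsilon X_k^+}(1\wedge G_k)\big]\le C_\upsilon\sum_{k=1}^m\big(1\wedge L^{\frac\kappa{1-\alpha}}k^{-\kappa}\big)+C\big(\upsilon+L^{\frac12}J^{\frac{1-3\alpha}2}\big)\Nc_m,
\end{equation}
where $C$ does not depend on $\upsilon,L,J$. We split the last sum in Proposition \ref{prop:stretch}.$(iii)$ according to whether $A_k\ge J_0$ or $A_k<J_0$, where $J_0$ is a large power of $2$.

\smallskip
\emph{Step 1: large ages.} Let $J\ge J_0$ be a power of $2$, and take $L=J$ and $\upsilon=a_0^2/4$. If $X_k\le0$ and $J\le A_k<2J$, then $X^+_{k-j}=0$ for $j<J$, so $A_k\Theta_k\le CG_k$. By \eqref{eq:key}, the ages $A_k\ge J_0$ contribute at most
$$C\sum_{k=1}^m\sum_JJ^{\alpha-1}\big(1\wedge J^{\frac\kappa{1-\alpha}}k^{-\kappa}\big)+C\sum_{J\ge J_0}\big(J^{\alpha-1}+J^{-\alpha/2}\big)\Nc_m ,$$
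where $J$ runs over powers of $2$. Splitting at $J=k^{1-\alpha}$ shows that the first sum over $J$ is at most $Ck^{-\kappa'}$, times $\log n$ if $\kappa=(1-\alpha)^2$. We fix $J_0$ so that the second term is at most $\Nc_m/4$.

\smallskip
\emph{Step 2: small ages.} If $A_k<J_0$, then $A_k^{\alpha-1}(1\wedge A_k\Theta_k)\le J_0(1\wedge\Theta_k)$. Take a new large integer $J$, with $L=J^\alpha$ and $\upsilon=1/J$. We claim that, pathwise and with $C$ independent of $J$,
\begin{equation}\label{eq:young}
\sum_{k\in I}\one_{X_k\le0}\,(1\wedge\Theta_k)\le CJ^2+C\sum_{k\in I}e^{-X_k^+/J}(1\wedge G_k).
\end{equation}
Indeed, $G_k\ge(1-\frac2J)G_{k-1}+\frac1JX_k^+$. Hence $X_k^+\le JG_k$, $G_{k-j}\le16\,G_k$ for $j\le J$, and
$$J\big(1\wedge G_k-1\wedge G_{k-1}\big)\ge X_k^+\one_{G_k\le1}-2G_{k-1}\one_{G_{k-1}\le2}.$$
The left-hand side telescopes. So $\sum_{k\in I}X_k^+\one_{G_k\le1}$ is bounded by the right-hand side of \eqref{eq:young}.

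The terms with $G_k>\frac1{16}$ on the left of \eqref{eq:young} are bounded directly. If $G_k\le\frac1{16}$, then
$$\Theta_k\le\sum_{j=1}^{J\wedge k}p_jX^+_{k-j}\one_{G_{k-j}\le1}+CG_k .$$
Summed over $k\in I$, the first term gives at most $J^2+\sum_{k\in I}X_k^+\one_{G_k\le1}$. This proves \eqref{eq:young}.

By \eqref{eq:key}, the small ages contribute at most $C_Jm^{1-\kappa}+CJ_0(J^{-1}+J^{-H})\Nc_m$. We fix $J$ so that the last term is at most $\Nc_m/4$.

\smallskip
\emph{Step 3.} We take the maximum over $I$ and absorb $\Nc_m/2$. By \eqref{eq:vt} and $\sigma=1-\alpha(1-\alpha)$, we have $\sum_{k\in I}\vt_k^{1-\alpha}\le Cn^{1-(1-\alpha)^2}(m/n)^\sigma$. Therefore
$$\Nc_m\le C\big(m^\alpha+m^{1-\kappa'}+n^{1-(1-\alpha)^2}(m/n)^\sigma\big),$$
with the factor $\log n$ in the critical case. Since $\alpha<\sigma\le1-\kappa'$, the result follows. \qed

\subsection{Proof of Theorem \ref{thm:neg}.$(ii)$}

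Write $\Nc=\Nc_n$. We show that $\Nc\ge cn^{1-\kappa}$ and that $\Nc\ge cn^{1-(1-\alpha)^2}$.

\subsubsection{The first lower bound}

Let $\upsilon=a_0^2/6$, $f=\upsilon u^{1+\alpha}$ and $G=f*X^+$. We apply Lemmas \ref{lem:affine} and \ref{lem:ricc} to $2f$ and to $f$, with $g=\upsilon\one_{\{0\}}$:
\begin{align}
\sum_{n/2\le k<n}\E\big[e^{-2G_k}(1\wedge X_k^+)\big]&\ge cn^{1-\kappa}-C\Nc,\label{eq:low}\\
\sum_{1\le k\le n}\E\big[e^{-G_k}(1\wedge X_k^+)\big]&\le C(n^{1-\kappa}+\Nc).\label{eq:up}
\end{align}
By \eqref{eq:up}, the events $\{G_k>M\}$ contribute at most $Ce^{-M}(n^{1-\kappa}+\Nc)$ to \eqref{eq:low}. Fix $M$ large. By \eqref{eq:mean}, $\E_k[X_{k+1}]\in[0,C_M]$ on $\{X_k>0,\,G_k\le M\}$ for $k\ge n/2$.

Let $\delta\in(0,1)$. If $0<X_k<\delta$, $G_k\le M$ and $\xi_{k+1}\in[1,2]$, then $X_{k+1}\ge\sqrt{X_k}\ge\delta^{-1/2}X_k$ and $G_{k+1}\le C_M$. So on $\{0<X_k<\delta,\,G_k\le M\}$,
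$$X_k\le C_M\sqrt\delta\ \E_k\big[e^{-G_{k+1}}(1\wedge X^+_{k+1})\big].$$
By \eqref{eq:up}, these events contribute at most $C_M\sqrt\delta\,(n^{1-\kappa}+\Nc)$ to \eqref{eq:low}. For $\delta$ small, we are left with
$$\sum_{n/2\le k<n}\P(X_k\ge\delta,\,G_k\le M)\ge cn^{1-\kappa}-C\Nc .$$
On each of these last events, $X_{k+1}$ has conditional variance at least $\delta$ and mean at most $C_M$, so $\E_k[X^-_{k+1}]\ge c$. The left-hand side is therefore at most $C\Nc$, and $\Nc\ge cn^{1-\kappa}$.

\subsubsection{The second lower bound}

Let $L=\lceil n^{1-\alpha}\rceil$, $\omega_j=\pb_j-\pb_{j+L}$ and $G=\omega*X^+$. The sequence $\omega$ is nonincreasing, with $p_{j+1}\le\omega_j\le1\wedge Lp_{j+1}$ and $\|\omega\|\le CL^{1-\alpha}$. In this part $k$ ranges over $[n/2,\,n-2L-1]$. Lemmas \ref{lem:affine} and \ref{lem:ricc}.$(ii)$, with $g=\upsilon\omega$ and $\upsilon$ a small constant, give $\sum_k\E[e^{-\upsilon G_k}]\ge cn-CL^{1-\alpha}\Nc$. So for a large constant $M$,
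\begin{equation}\label{eq:quiet}
\sum_k\P(G_k\le M)\ge cn-CL^{1-\alpha}\Nc .
\end{equation}

\emph{Step 1: the scheme reaches a fixed level within $L$ steps.} For small $\delta\in(0,1)$, let
$$s_k:=\min\{s\ge k:X_s\ge\delta\}\wedge(k+L),\qquad\Sigma_k:=\sum_{k\le i<s_k}\sqrt{X_i^+}\,(1+|\xi_{i+1}|).$$
For $k\le i<s_k$, \eqref{eq:mean} gives $\E_i[1\wedge\sqrt{X^+_{i+1}}]\ge c(X_i^+)^{1/4}\ge c\,\delta^{-1/4}\sqrt{X_i^+}$. Summing over $i$, we get
$$(c\,\delta^{-1/4}-1)\,\E\Big[\sum_{k\le i<s_k}\sqrt{X_i^+}\Big]\le1,\qquad\text{hence}\qquad\E[\Sigma_k]\le C\delta^{1/4}.$$
If $X_{s_k}<\delta$, then $s_k=k+L$, and summing \eqref{eq:X} from $k+1$ to $k+L$ gives
$$L\vt_\infty-\Sigma_k\le(\pb*X)_{k+L}-(\pb*X)_k\le\Sigma_k+\delta+(\omega*X^-)_k .$$
As $L\vt_\infty\ge c$, Markov's inequality yields $\sum_k\P(X_{s_k}<\delta)\le C\delta^{1/4}n+CL^{1-\alpha}\Nc$.

If $s_k>k$, then $G_{s_k-1}\le G_k+\Sigma_k$ and $X^+_{s_k}\le1+G_{s_k-1}+\Sigma_k$. So in all cases $G_{s_k}\le2G_k+3\Sigma_k+1$. We fix $\delta$ small and combine these facts with \eqref{eq:quiet}. Each $s$ equals $s_k$ for at most $L+1$ values of $k$, and therefore
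\begin{equation}\label{eq:visits}
\sum_{n/2\le s<n-L}\P(X_s\ge\delta,\,G_s\le2M+4)\ge\frac{cn-CL^{1-\alpha}\Nc}{L+1}.
\end{equation}

\emph{Step 2: each such visit may start a long stretch.} Suppose that the event in \eqref{eq:visits} occurs at time $s$. Then $Q(s+1+i)\le\vt_s+\sum_jp_{i+j}X^+_{s-j}$. This bound is nonincreasing in $i$, while $w_{L-i}$ is increasing. Chebyshev's sum inequality in \eqref{eq:U} gives $U_L\le C(L\vt_s+G_s)\le C$. Also $\E_s[X_{s+1}]\le C$ by \eqref{eq:mean}.

Hence $-X_{s+1}\ge U_L+1$ with conditional probability at least $c$. The stretch starting at $s+1$ then contributes at least $\sum_{j\le L}w'_j\ge cL^\alpha$ to $\sum_{k\le n}X_k^-$. Different values of $s$ give disjoint stretches. By \eqref{eq:visits}, $\Nc\ge cnL^{\alpha-1}-C\Nc$, that is, $\Nc\ge cn^{1-(1-\alpha)^2}$. \qed

\subsection{Proof of Theorem \ref{thm:weak}}

We call $a\in[0,1)$ \emph{admissible} if $\rho\nu a<\lambda$. Fix such an $a$, and write $z=a+\mathrm iy$, $\yy=1+|y|$ and $R(x)=R(z,x)$. Constants may depend on $a$ but not on $y$. We estimate
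$$\Delta(z):=\E[(S_n^n)^z]-\E[S_T^z].$$

\subsubsection{The discrete Riccati equation}

Let $\Psi_0=0$ and $(D\Psi)_j=\tau R(\Psi_{j-1})$ for $j\ge1$. Equivalently, $\Psi_j=h\sum_{i<j}K(t_j-t_i)R(\Psi_i)$. From now on $\psi:=\nu^2\tau\Psi$, and
\begin{equation}\label{eq:Phi0}
\Phi_0:=S_0^z\,e^{(\psi*\vt)_n}=S_0^z\exp\Big(h\sum_{j<n}\big(V_0R(\Psi_j)+\theta\Psi_j\big)\Big).
\end{equation}
Let $\beta_\pm$ be the roots of $R$, with $\Re\beta_-\le\Re\beta_+$.

\begin{lemma}\label{lem:Psi}
There is $c_1>0$ such that, for $\yy\le c_1n^\alpha$ and $j,m\le n$:

\smallskip\noindent $(i)$ $\Re\Psi_j\le0$, $\ |\Psi_j|\le C\yy$, $\ |R(\Psi_j)|\le C\yy\,t_{j+1}^{-\alpha}$, and $\ h\sum_{j<m}\Re\Psi_j\le C-c|y|t_m$;

\smallskip\noindent $(ii)$ $|\Phi_0-\E[S_T^z]|\le Cn^{-\alpha}\log^{10}n$.

\smallskip\noindent Moreover, $|\E[S_T^z]|\le Ce^{-c|y|}$ for all real $y$.
\end{lemma}

\begin{proof}
$(i)$ For every complex $x$,
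\begin{equation}\label{eq:ReR}
\Re R(z,x)\le R(a,\Re x)-\tfrac12(1-\rho^2)y^2 .
\end{equation}
So $|\Re\beta_\pm|\ge c|y|$ for large $|y|$. Also $|\beta_\pm|\le C\yy$ and $\Re(\beta_++\beta_-)=2(\lambda-\rho\nu a)/\nu^2>0$. Hence $\Re\beta_+\ge c\yy$. The sequence $v_j:=\Psi_j-\beta_-$ satisfies $v_0=-\beta_-$ and
\begin{equation}\label{eq:v}
(Dv)_j+\tfrac12\nu^2\tau(\beta_+-\Psi_{j-1})\,v_{j-1}=-\beta_-\,\pb_j,\qquad j\ge1 .
\end{equation}
Let $x_j:=-\Re\Psi_j$, and assume that $x_i\ge0$ and $|v_i|\le|\beta_-|$ for $i<j$. If $c_1$ is small, then $|p_1-\frac12\nu^2\tau(\beta_+-\Psi_{j-1})|\le p_1-\iota$ with $\iota:=c\tau\yy$. From \eqref{eq:v} and \eqref{eq:ReR} we get
\begin{equation}\label{eq:two}
(D|v|)_j+\iota|v_{j-1}|\le|\beta_-|\,\pb_j,\qquad(Dx)_j+C\tau\yy\,x_{j-1}\ge c\tau y^2 .
\end{equation}
So $|v_j|\le|\beta_-|$ and $x_j\ge0$. By induction, this proves the first two bounds.

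Let $\bar v=M\iota^{-1}u^\alpha$ with $M$ large. At each $j$ with $\bar v_j<1$, Lemma \ref{lem:p}.$(ii)$ gives $(D\bar v)_j+\iota\bar v_{j-1}\ge(M-C)j^{-\alpha}\ge\pb_j$. By induction $|v|\le|\beta_-|\bar v$, so $|v_j|\le Ct_{j+1}^{-\alpha}$. The third bound follows from $|R(\Psi_j)|\le C\yy|v_j|$. For the fourth, sum the second inequality of \eqref{eq:two} over $1\le j\le m$, and use $(\pb*x)_m\le C\yy n^{1-\alpha}$.

\smallskip
$(ii)$ Since $K$ is decreasing,
\begin{equation}\label{eq:quad}
\sum_{i<j}\int_{t_i}^{t_{i+1}}|K(t_j-s)-K(t_j-t_i)|\,ds\le Ch^\alpha .
\end{equation}
The functions $t\mapsto\int_0^tK(t-s)R(\Psi_{\lfloor s/h\rfloor})\,ds$ are $\alpha$-H\"older with constant $C\yy^2$, and at $t_j$ they differ from $\Psi_j$ by at most $C\yy^2h^\alpha$. For fixed $z$, their limit points as $n\to\infty$ solve the Riccati equation, so they converge uniformly to $\Psi(\cdot)$. Thus $\Psi(\cdot)$ has the same H\"older constant, $\Re\Psi(t)\le0$, $|\Psi(t)|\le C\yy$, and $\Phi_0\to\E[S_T^z]$. By $(i)$, $\Re(\psi*\vt)_n\le\theta h\sum_{j<n}\Re\Psi_j\le C-c|y|$. So $|\Phi_0|$ and $|\E[S_T^z]|$ are at most $Ce^{-c|y|}$.

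It remains to treat $|y|\le\log^2n$. Let $\widetilde\Psi_j:=h\sum_{i<j}K(t_j-t_i)R(\Psi(t_i))$. By \eqref{eq:quad} and the H\"older bound, $|\widetilde\Psi_j-\Psi(t_j)|\le C\yy^3h^\alpha$. Moreover
$$D(\Psi-\widetilde\Psi)_{j+1}=\tau b_j\big(\Psi_j-\Psi(t_j)\big),\qquad b_j:=\rho\nu z-\lambda+\tfrac12\nu^2\big(\Psi_j+\Psi(t_j)\big).$$
As $\Re b_j\le-c$ and $|b_j|\le C\yy$, we have $|p_1+\tau b_j|\le p_1$. Hence $D|\Psi-\widetilde\Psi|\le C\tau\yy^4h^\alpha$. Convolving with $w$ gives $|\Psi_j-\Psi(t_j)|\le C\yy^4h^\alpha$. So the exponents in \eqref{eq:ALP} and \eqref{eq:Phi0} differ by at most $C\yy^5h^\alpha$, and both have nonpositive real part.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:weak}.$(i)$}

Define $\Lambda_i$ with terminal index $n$, and let
$$\Phi_i:=(S_i^n)^z\exp\big(\Lambda_i+(D\psi)_{n-i}X_i\big),\qquad\varrho_i:=R(\Psi_{n-i-1})+\lambda'\Psi_{n-i-1}.$$
By \eqref{eq:sbp}, this agrees with \eqref{eq:Phi0} for $i=0$, and $\Phi_n=(S^n_n)^z$. Also
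$$\Phi_{i+1}=\Phi_i\,(S^n_{i+1}/S^n_i)^z\exp\big(\psi_{n-i-1}\zeta_{i+1}-hR(\Psi_{n-i-1})V_i^n\big).$$
A Gaussian integration gives $\E_i[\Phi_{i+1}]=\Phi_i\exp(h\varrho_iV_i^{n,-})$.

Reduce $c_1$ so that $|\psi_j|\le c_0/24$ for $j\le n$. Proposition \ref{prop:stretch}.$(i)$ and $\Re\psi\le0$ then give $|\Phi_i|\le(S_i^n)^ae^{c_0Y_i/8}$. For $X_i>0$ this uses $\Re\Lambda_i\le X_i\Re(\psi-D\psi)_{n-i}$. We also have $h|\varrho_i|V_i^{n,-}\le c_0Y_i/8$.

For $b\le0$, let $\Q^b$ be the probability with density process
$$Z_i^b:=\exp\Big(\sum_{l<i}\Big(\sqrt{V_l^{n,+}}\,(a\Delta W_{l+1}+\nu b\Delta B_{l+1})-\tfrac12(a^2+2\rho\nu ab+\nu^2b^2)V_l^{n,+}h\Big)\Big).$$
Under $\Q^b$, the sequence $V^n$ is the scheme \eqref{eq:scheme} with $\lambda$ replaced by $\lambda-\rho\nu a-\nu^2b>0$ and with the same $\lambda'$. So Proposition \ref{prop:stretch} and Theorem \ref{thm:neg} hold under $\Q^b$. In particular, the complement of
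$$\Omega_i:=\Big\{\max_{k\le i}Y_k\le\log^2n\Big\}$$
has $\Q^b$-probability at most $2ne^{-c_0\log^2n}$. Since $(S_i^n)^a\le S_0^aZ_i^0$, the $\Phi_i$ are integrable, and
\begin{equation}\label{eq:error}
\E[(S_n^n)^z]-\Phi_0=\sum_{i<n}\E\Big[\Phi_i\big(e^{h\varrho_iV_i^{n,-}}-1\big)\Big].
\end{equation}

We need some decay of $\Phi_i$ in $y$. On $\Omega_i$ we have $F_i(l)\ge\vt_\infty-\pb_{l-i-1}\log^2n\ge\frac12\vt_\infty$ whenever $l-i\ge n^{1/(2\alpha)}$. If $n-i\ge2n^{1/(2\alpha)}$, Lemma \ref{lem:Psi}.$(i)$ therefore gives, on $\Omega_i$,
$$\Re\Lambda_i\le\frac{c_0}{24}Y_i+\frac{\theta h}2\sum_{j\le(n-i)/2}\Re\Psi_j\le\frac{c_0}{24}Y_i+C-c|y|(T-t_i).$$
Let $\varpi_i(y):=e^{-c|y|(T-t_i)}$ for these $i$, and $\varpi_i(y):=1$ for the others. By the Cauchy--Schwarz inequality, the events $\Omega_i^c$ contribute $O(n^{-1})$ to \eqref{eq:error}. Using Proposition \ref{prop:stretch}.$(ii)$ under $\Q^0$ and Lemma \ref{lem:Psi}, we obtain for $\yy\le c_1n^\alpha$
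\begin{equation}\label{eq:Delta}
|\Delta(z)|\le C\yy\,h\sum_{i<n}(T-t_i)^{-\alpha}\,\varpi_i(y)\,\E^{\Q^0}[V_i^{n,-}]+Cn^{-\alpha}\log^{10}n .
\end{equation}
For every $i<n$, the integral of $\varpi_i(y)/\yy$ over $\yy\le c_1n^\alpha$ is at most $C\log\frac{2T}{T-t_i}$. We group the indices according to the dyadic size of $n-i$, and apply Theorem \ref{thm:neg}.$(i)$ to each group. Since $\sigma>\alpha$,
\begin{equation}\label{eq:weighted}
h\sum_{i<n}(T-t_i)^{-\alpha}\log\Big(\frac{2T}{T-t_i}\Big)\,\E^{\Q^0}[V_i^{n,-}]\le C\eps_n .
\end{equation}

Now let $a>0$. By the martingale property, $e_n(x)=\E[S_T\wedge x]-\E[S_n^n\wedge x]$. Mellin inversion gives
$$e_n(x)=-\frac1{2\pi}\int_{\mathbb R}\frac{x^{1-z}\,\Delta(z)}{z(1-z)}\,dy .$$
As $|\Delta|\le2S_0^a$, the range $\yy>c_1n^\alpha$ contributes at most $Cx^{1-a}n^{-\alpha}$. Since $r<\alpha$, \eqref{eq:Delta} and \eqref{eq:weighted} yield
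\begin{equation}\label{eq:call}
|e_n(x)|\le C_a\,x^{1-a}\eps_n\qquad\text{for all }x>0\text{ and every admissible }a>0 .
\end{equation}
This proves $(i)$. \qed

\subsubsection{Proof of Theorem \ref{thm:weak}.$(ii)$}

Take $z=a>0$ real, with $2a$ admissible. Then $\beta_-<0<\beta_+$, and the coefficient of $v_{j-1}$ in \eqref{eq:v} lies in $[0,C\tau]$. Lemma \ref{lem:p}.$(iii)$, with $C\tau$ in place of $\mu'$, gives $v_j\ge c|\beta_-|(\pb*w)_j=c|\beta_-|$ for $j\le n$. Hence $\beta_-\le\Psi_j\le0$, $R(\Psi_j)\le-c$ and $\varrho_i\le-c$. In particular, all the integrands in \eqref{eq:error} are nonpositive.

We bound $\Phi_i$ from below on $\Omega_i\cap\{X_i\le0\}$. There $(D\psi)_{n-i}X_i\ge0$. By Proposition \ref{prop:stretch}.$(i)$, and by \eqref{eq:sbp} for the constant sequence $1$,
\begin{align*}
\Lambda_i&\ge\nu^2\tau\beta_-\Big(Y_i+\sum_{l=i+1}^nF_i(l)\Big)\\
&=\nu^2\tau\beta_-\Big(Y_i+\sum_{l\le n}\vt_l+\sum_{l\le i}\big(\zeta_l-\pb_{n-l}X_l\big)\Big)~\ge~-C+\nu^2\tau\beta_-\sum_{l\le i}\zeta_l .
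\end{align*}
Since $R(\beta_-)=0$, it follows that
$$\Phi_i\ge c\,(S_i^n)^a\exp\Big(\nu^2\tau\beta_-\sum_{l\le i}\zeta_l\Big)=c\,S_0^aZ_i^{\beta_-}\exp\Big(\lambda'\beta_-h\sum_{l<i}V_l^{n,-}\Big)\ge c\,Z_i^{\beta_-}.$$
Also $hV_i^{n,-}\le1$ on $\Omega_i$. By \eqref{eq:error} and Theorem \ref{thm:neg}.$(ii)$ under $\Q^{\beta_-}$,
$$\Phi_0-\E[(S_n^n)^a]\ge c\,h\sum_{i<n}\E^{\Q^{\beta_-}}\big[V_i^{n,-}\one_{\Omega_i}\big]\ge cn^{-r}.$$
Here the events $\Omega_i^c$ and the missing index $i=n$ cost only $O(n^{-1})$, by Proposition \ref{prop:stretch}.$(ii)$. With Lemma \ref{lem:Psi}.$(ii)$ and the identity $s^a=a(1-a)\int_0^\infty(s\wedge x)x^{a-2}dx$, we get
$$\int_0^\infty e_n(x)\,x^{a-2}\,dx\ge cn^{-r}.$$
We apply \eqref{eq:call} with $a/2$ for $x<1/M$, and with $2a$ for $x>M$. These two ranges contribute at most $CM^{-a/2}\eps_n$. Take $M=(C'n^r\eps_n)^{2/a}$ with $C'$ large. Then $\sup_{1/M\le x\le M}e_n(x)\ge cM^{a-1}n^{-r}$. The number $M$ is a constant if $H\ne H_*$, and is bounded by a power of $\log n$ if $H=H_*$. \qed

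\subsubsection{Proof of Theorem \ref{thm:weak}.$(iii)$}

The lower bound follows from $(ii)$, since the put with strike $x$ has a payoff in $[0,x]$.

For the upper bound take $a=0$. By \eqref{eq:Delta} and \eqref{eq:weighted}, $|\Delta(\mathrm iy)|\le C\yy\eps_n$ for $\yy\le c_1n^\alpha$. It remains to control high frequencies and tails. The coefficients of \eqref{eq:scheme} have linear growth, so the BDG inequality and Gr\"onwall's lemma give $\E[|V_k^n-V_0|^p]\le C_pt_k^{pH}$ for all $p\ge2$, as in \cite{RTY,RTY2}. In particular $\log S^n_n$ has moments of all orders, uniformly in $n$, and so does its limit in law $\log S_T$.

Let $I_n:=h\sum_{k<n}V_k^{n,+}$, so that $I_n\ge hV_0$. For small $x>hV_0$, put $m=\lceil2x/(hV_0)\rceil$. Then $I_n<x$ implies $\frac1m\sum_{k<m}|V_k^n-V_0|\ge V_0/2$. Hence $\P(I_n<x)\le C_px^{pH}$ for all $x>0$. Given $B$, the variable $\log S_n^n$ is Gaussian with variance $(1-\rho^2)I_n$. Therefore
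$$\big|\E[(S_n^n)^{\mathrm iy}]\big|\le\E\big[e^{-(1-\rho^2)y^2I_n/2}\big]\le C_p\yy^{-2pH}.$$
The same decay holds for $S_T$ by Lemma \ref{lem:Psi}.

Let $\delta\in(0,\alpha)$. We split the Fourier inversion integral at $|y|=n^\delta$. This shows that the densities of $\log S_n^n$ and $\log S_T$ differ by at most $Cn^{2\delta}\eps_n$. Both laws give mass $O(n^{-1})$ to the complement of $[-n^\delta,n^\delta]$. So their total variation distance is at most $Cn^{3\delta}\eps_n$, and $\delta$ is arbitrary. \qed

\end{document}
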